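\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Generic H\"older level sets on self-affine fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The H\"older thickness $D_*(\alpha,F)$ of a fractal $F$ is the essential supremum of the Hausdorff dimensions of the level sets of a generic $1$-H\"older-$\alpha$ function on $F$. We determine it for typical strongly separated self-affine sets in the plane. For strongly irreducible linear parts of norm less than $1/2$, for almost every choice of translations, and for all $0<\alpha\le1$, it is the positive part of the supremum of $(h-\chi_1)/\chi_2$ over the ergodic measures with $\chi_1<\alpha\chi_2$. Here $h$ is the entropy and $\chi_1\le\chi_2$ are the Lyapunov exponents. For an open set of linear parts the formula holds without exceptional translations.

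It follows that a typical non-conformal set of this kind with dimension greater than one has a phase transition. Although it is totally disconnected, its thickness at $\alpha=1$ has the largest possible value, $\dim_HF-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Balka, Buczolich and Elekes \cite{BBE} showed that the level sets of a generic continuous function locate the narrowest cross-sections of a compact set. Buczolich, Maga and V\'ertesy \cite{BMV1,BMV2} replaced continuous functions by $1$-H\"older-$\alpha$ functions. The resulting quantity $D_*(\alpha,F)$, called H\"older thickness in \cite{BMV3}, is hard to compute. In those papers it is found exactly for certain products of Cantor sets of positive measure, and it is estimated for the Sierpi\'nski triangle. Box dimension versions are studied in \cite{BM}.

Two results of \cite{BMV2} are the starting point of this paper. First, a strongly separated self-similar set has zero thickness for every $\alpha<1$, while for strongly separated bi-Lipschitz systems this is proved only for small $\alpha$. Second, there is a set with a \emph{phase transition}: its thickness keeps the value that it has for continuous functions up to a critical exponent, and is larger afterwards. A connected example was constructed in \cite{BMV3}. This leaves open what happens for non-conformal systems at larger $\alpha$, and whether phase transitions occur outside specially designed sets.

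We answer both questions for typical planar self-affine sets. Fix invertible $2\times2$ matrices of norm less than $1/2$ which preserve no finite union of lines. Our main result, Theorem \ref{main}, says that for almost every translation vector giving a strongly separated attractor $F$,
\begin{equation}\label{formula}
D_*(\alpha,F)=\max\Big\{0,\ \sup\Big\{\frac{h(\nu)-\chi_1(\nu)}{\chi_2(\nu)}:\ \nu\text{ ergodic},\ \chi_1(\nu)<\alpha\chi_2(\nu)\Big\}\Big\}
\end{equation}
for all $0<\alpha\le1$. Under an open cone condition on the matrices, ``almost every'' becomes ``every''. When the quotient in \eqref{formula} is positive, it is the Lyapunov dimension of $\nu$ minus one. Thus \eqref{formula} is a counterpart for H\"older thickness of Falconer's dimension formula \cite{Fa,So}.

The constraint in \eqref{formula} can be read in terms of conductivity. A cylinder of $F$ is a thin strip, of length $s_1$ and width $s_2$. If $s_1$ is much smaller than $s_2^\alpha$, then a Lipschitz function can be made constant on the cylinder at almost no cost in its H\"older constant, and the cylinder acts as an insulator. In the opposite case one can hope to travel along the cylinder inside $F$, making only sideways jumps that are too short to matter to a H\"older-$\alpha$ function. We construct a random ``wire'' of this kind which is unlikely to visit any given small ball. Many level sets have to meet it with positive probability, and this forces them to be large.

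Section \ref{prel} contains the definitions and the choice of suitable subsystems. A wire can be continued only where the projections of the cylinders have no holes, so in Section \ref{proj} we prove an auxiliary theorem on H\"older continuous projected densities. Continuous densities for typical parameters were obtained in \cite{Ba,BKK} for special families of sufficiently large dimension, and criteria for absolute continuity are given in \cite{ARW}. Here the statement is needed for dimensions arbitrarily close to one. In Section \ref{lower} we build the wire and prove the lower estimate. In Section \ref{upper} we prove the upper estimate, which holds for all strongly separated translations. Section \ref{phase} deals with the phase transition and gives examples.

\section{Preliminaries}\label{prel}

We write $\lambda$ for Lebesgue measure on $\R$, $|U|$ for the diameter of $U$, and $\mathcal H^d_\infty$ for Hausdorff content. For compact $F\subset\R^2$, let $C_1^\alpha(F)$ be the space of real functions with $|f(x)-f(y)|\le|x-y|^\alpha$, with the supremum metric. By \cite[Theorem 3.3]{BMV1}, the essential supremum over $y\in\R$ of $\dim_Hf^{-1}(y)$ is constant on a dense $G_\delta$ subset of $C_1^\alpha(F)$. This constant is $D_*(\alpha,F)$; here $\dim_H\emptyset=0$. By \cite[Lemma 4.2]{BMV1}, the Lipschitz functions with H\"older-$\alpha$ constant less than $1$ are dense in $C_1^\alpha(F)$.

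\begin{lemma}\label{baire}
For $d>0$ put $\mathcal I_d(f)=\int\mathcal H^d_\infty(f^{-1}(y))\,dy$. If $\mathcal I_d>0$ on a dense open subset of $C_1^\alpha(F)$, then $D_*(\alpha,F)\ge d$. If $\{\mathcal I_d<\eps\}$ is dense for every $\eps>0$, then $D_*(\alpha,F)\le d$.
\end{lemma}

\begin{proof}
The first claim is immediate. An open cover of $f^{-1}(y)$ also covers the level sets of nearby functions at nearby levels. Hence the integrand is upper semicontinuous in $(f,y)$, and $\mathcal I_d$ is upper semicontinuous by Fatou's lemma. In the second case $\{\mathcal I_d=0\}$ is therefore a dense $G_\delta$ set.
\end{proof}

Throughout, $A_1,\dots,A_{N_0}$, $N_0\ge2$, are invertible $2\times2$ matrices with $\|A_i\|<1/2$. We assume at least one of the following.
\begin{itemize}
\item[(SI)] No nonempty finite set of lines through the origin is preserved by all the $A_i$.
\item[(C)] There is a closed proper arc $\mathcal C$ of the projective line whose images under the transposes $A_i^T$ are pairwise disjoint and lie in the interior of $\mathcal C$.
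\end{itemize}
For $\bt=(t_i)\in\R^{2N_0}$ let $F=F_\bt$ be the attractor of the maps $T_i(z)=A_iz+t_i$. Let $\mathcal S$ be the open set of those $\bt$ for which the sets $T_i(F)$ are pairwise disjoint. For a word $w=w_1\dots w_n$ put $A_w=A_{w_1}\cdots A_{w_n}$ and $F_w=T_{w_1}\cdots T_{w_n}(F)$, and let $s_1(w)\ge s_2(w)$ be the singular values of $A_w$. For $\bt\in\mathcal S$ there is $c>0$ such that
\begin{equation}\label{gap}
|x-y|\ge c\,s_2(w)\qquad(x\in F_w,\ y\in F\setminus F_w).
\end{equation}

For an ergodic shift-invariant probability measure $\nu$ on $\{1,\dots,N_0\}^{\mathbb N}$, let $h(\nu)$ be its entropy, and let $\chi_j(\nu)$ be the almost sure limit of $-\frac1n\log s_j(\omega_1\dots\omega_n)$. We denote the right hand side of \eqref{formula} by $\Theta(\alpha)$. It is $0$ if no measure satisfies the constraint. Put
\[
Z_n(\beta,d)=\sum_{|w|=n,\ s_2(w)^\beta\le s_1(w)}s_1(w)s_2(w)^d .
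\]
Counting $\nu$-typical words with the Shannon--McMillan--Breiman theorem shows that
\begin{equation}\label{smb}
0<d<\Theta(\alpha)\ \Longrightarrow\ Z_n(\beta,d)\to\infty\text{ for some }0<\beta<\alpha .
\end{equation}

Given linear coordinates $(X,Y)$ on the plane, put $\pi_\theta=X+\theta Y$ for $\theta\in I=[-1,1]$. Call an invertible matrix $B$ \emph{adapted} if for every $\theta\in I$
\[
\pi_\theta\circ B=\pm r_B(\theta)\,\pi_{\phi_B(\theta)}\quad\text{with }r_B(\theta)>0,\ \phi_B(\theta)\in I .
\]
Put $q_B=|\det B|/r_B$. Products of adapted matrices are adapted, with $\phi_{BB'}=\phi_{B'}\circ\phi_B$ and $r_{BB'}=r_B\cdot(r_{B'}\circ\phi_B)$, and likewise for $q$. Direct calculation gives
\begin{equation}\label{mob}
|\phi_B(\theta')-\phi_B(\theta)|=\frac{q_B(\theta)}{r_B(\theta')}|\theta'-\theta|,\qquad
B(-\phi_B(\theta),1)=\pm q_B(\theta)(-\theta,1).
\end{equation}
The singular values of $B$ are comparable to $\max_Ir_B$ and $\min_Iq_B$, with constants depending only on the coordinates. For $B=A_w$ we write $r_w,q_w,\phi_w$.

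Under (C) we use coordinates in which $\mathcal C$ consists of the normal directions of the $\pi_\theta$, $\theta\in I$. The coefficient of $X$ in $\pi_\theta\circ A_w$ is then an affine function of $\theta$ with no zero in a fixed neighbourhood of $I$. Hence
\begin{equation}\label{cone}
r_w(\theta)\asymp s_1(w)\quad\text{uniformly in $w$ and $\theta\in I$, under (C).}
\end{equation}

\begin{definition}
Let $\Gamma$ be a set of $N$ words, none a prefix of another, whose matrices are adapted in some common coordinates. Let $r_-,r_+$ and $q_-,q_+$ be the least and greatest values of $r_w(\theta)$ and $q_w(\theta)$ for $w\in\Gamma$, $\theta\in I$. Let $m$ be the largest number of words $w\in\Gamma$ whose intervals $\phi_w(I)$ have a common point. We call $\Gamma$ a \emph{regular subsystem} if
\[
q_+<r_-\le r_+<1,\qquad Nr_->1,\qquad m<N .
\]
\end{definition}

The next lemma is in the spirit of the subsystem constructions of \cite{FS,MS}.

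\begin{lemma}\label{sub}
Suppose that $0<\beta<\alpha\le1$, $0<d<d'$, and $Z_n(\beta,d')\ge1$ for infinitely many $n$. Then $\Theta(\alpha)\ge d$, and there is a regular subsystem with
\begin{equation}\label{expo}
q_+^\alpha<r_-,\qquad Nr_-q_-^d>1 .
\end{equation}
Under (C) it can be chosen with $m=1$.
\end{lemma}

\begin{proof}
Assume (SI), and let $P=xy^T$ have rank one and norm one. The directions of the vectors $A_u^Ty$ form an infinite set. So there are words $u,u'$ for which $A_u^Ty$ and $A_{u'}^Ty$ are independent and neither is orthogonal to $x$. Take coordinates in which $x$ spans the $X$-axis. Then $PA_u$ and $PA_{u'}$ have zero second row. After rescaling $Y$, their first rows are nonzero multiples of $(1,\theta)$ and $(1,\theta')$ with distinct $\theta,\theta'\in(-1,1)$. For invertible $P'$ in a neighbourhood of $P$, the matrices $P'A_u$ and $P'A_{u'}$ are therefore adapted, with $r\asymp1$, and their intervals $\phi(I)$ lie in two fixed disjoint intervals. Finitely many such neighbourhoods cover all $P$. For large $n$ they contain $A_w/s_1(w)$ for every $w$ occurring in $Z_n(\beta,d')$, because $s_2(w)/s_1(w)\le2^{-n(1-\beta)}$.

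By pigeonholing, for arbitrarily large $n$ we find a set $\mathcal W$ of words of length $n$, all belonging to one neighbourhood, and numbers $a,b\le2^{-n}$ such that
\[
s_1(w)\asymp a,\quad s_2(w)\asymp b\quad(w\in\mathcal W),\qquad b^\beta\le Ca,\qquad \#\mathcal W\cdot ab^{d'}\ge cn^{-2}.
\]
The constants do not depend on $n$. Form $\Gamma$ by appending $u'$ to one word of $\mathcal W$ and $u$ to all the others. Then $r_\pm\asymp a$, $q_\pm\asymp b$ and $m<N$. For large $n$ this subsystem is regular and satisfies \eqref{expo}.

Now concatenate independent uniformly chosen words $wu$, $w\in\mathcal W$, and average over shifts. This gives an ergodic measure. Its entropy and exponents, multiplied by $n+|u|$, are $\log\#\mathcal W$, $-\log a+O(1)$ and $-\log b+O(1)$. Hence $\Theta(\alpha)\ge d$.

Under (C) the same argument works with $u,u'$ empty, by \eqref{cone}. Distinct words of equal length have disjoint intervals, so $m=1$.
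\end{proof}

\section{Projections of regular subsystems}\label{proj}

Fix a regular subsystem $\Gamma$. In this section and the next, words and their lengths refer to the alphabet $\Gamma$. Let $\mu$ be the uniform Bernoulli measure on $\Sigma=\Gamma^{\mathbb N}$, and let $[w]$ denote a cylinder. The coding map $\Pi_\bt:\Sigma\to F_\bt$ depends linearly on $\bt$.

\begin{theorem}\label{dens}
For almost every $\bt\in\mathcal S$ there are $M\ge1$ and $\delta>0$ such that every measure $(\pi_\theta\Pi_\bt)_*\mu$, $\theta\in I$, has an $M$-H\"older-$\delta$ density bounded by $M$. If $m<Nr_-$, this holds for every $\bt\in\mathcal S$.
\end{theorem}

We show that oscillatory integrals decay faster than the best Frostman exponent of the projections would predict. If there is little cancellation, then two words with the same ending can almost never produce slightly different phases. A counting argument shows that there are too many words for this. The cancellation mechanism is of the type introduced by Dolgopyat \cite{Do}; compare also \cite{Ts}. Improving on an unknown extremal exponent is a strategy used in \cite{Sh}.

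It suffices to treat $\bt$ in a compact set $\mathcal T\subset\mathcal S$. Give $\Sigma$ the metric $r_+^{k}$, where $k$ is the length of the common prefix, and fix $\omega_*\in\Sigma$. After multiplying $X$ and $Y$ by a small constant, the functions $\pi_\theta\Pi_\bt$ and $Y\Pi_\bt$ are $1$-Lipschitz whenever $\bt\in\mathcal T$ or $|\bt|\le1$. For a function $g$ on $\Sigma$ put
\[
\|g\|=\sup|g|+\Lip g,\qquad g_u(\omega)=g(u\omega),\qquad \Delta g=g(\omega)-g(\omega').
\]

For each $n$ there is $c_n>0$ such that, if $\omega,\omega'$ differ within their first $n$ letters, then
\begin{equation}\label{trans}
|\Delta\pi_\theta\Pi_\bt|+|\Delta Y\Pi_\bt|\ge c_n,\qquad \max_{|\be|=1}|\Delta\pi_\theta\Pi_\be|\ge c_n\qquad(\bt\in\mathcal T,\ \theta\in I).
\end{equation}
By compactness it is enough to check positivity. The first inequality is strong separation. The second is the usual transversality argument \cite{Fa,So}. Suppose that in the original alphabet the two sequences continue a common prefix $u$ with letters $i\ne j$. Take $e_i=z=-e_j$ and the other components of $\be$ zero. Then $\Delta\Pi_\be=A_u(2z+Ez)$ for a matrix $E$ with $\|E\|<2$, and this map of $z$ is onto.

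A \emph{functional} for $\bt$ is a function $L=\pm\Lambda\pi_\theta\Pi_\bt+x$ with \emph{frequency} $\Lambda>0$, \emph{direction} $\theta\in I$ and $x\in\R$. Then $L_u$ is a functional with frequency $\Lambda_u=\Lambda r_u(\theta)$ and direction $\theta_u=\phi_u(\theta)$. Let $\gamma=\gamma(\bt)\in[0,1]$ be the supremum of those $\gamma'$ for which $\mu\{|L|\le1\}=O(\Lambda^{-\gamma'})$ uniformly over functionals with $\Lambda\ge1$. For every $\eps>0$,
\begin{equation}\label{fr1}
\int(1+|L|)^{-2}d\mu\le C_\eps\Lambda^{\eps-\gamma}\qquad(\Lambda\ge1).
\end{equation}
Next, let $\mathcal V$ be a prefix-free set of words $v$ such that $r_v(\theta)\ge\varrho$ and $|L|\le2\Lambda_v$ on $[v]$. Grouping the words by the dyadic size of $r_v(\theta)$ gives
\begin{equation}\label{fr2}
\sum_{v\in\mathcal V}N^{-|v|}r_v(\theta)^{-\gamma}\le C_\eps\varrho^{-\eps}.
\end{equation}
The constants $C_\eps$ depend on $\bt$, but not on $L$.

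Let $R\ge1$, and let $\psi$ be a Schwartz function with spectrum in $[1-1/R,1+1/R]$, where $e^{ix}$ has spectrum $\{1\}$. For a continuous real function $L$ on $\Sigma$ define
\[
U_Lg(x)=\int g(\omega)\,\psi(L(\omega)+x)\,d\mu(\omega).
\]
We regard $U_L$ as an operator from the complex Lipschitz functions on $\Sigma$ to the Hilbert space $\mathbb H=L^2(\R,(1+|x|/R)^{-6}dx)$, and denote its norm by $a(L)$.

\begin{lemma}\label{packet}
We have $|\int\psi(L)\,d\mu|\le Ca(L)$ and $a(L)\le C\int(1+|L|)^{-3}d\mu$. If $H$ is real, $\|H\|\le C_1$ and $|\kappa-1|\le1/2$, then
\[
\|U_{\kappa L+H}\,g-U_L(e^{iH}g)\|\le\Big(\frac{C_2}{R}a(L)+C|\kappa-1|\int(1+|L|)^{-2}d\mu\Big)\|g\| .
\]
Here $C_2$ depends only on $C_1$, while $C$ may also depend on $R$ and $\psi$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\varphi$ whose Fourier transform is $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. A function $f$ with spectrum in $[1-1/R,1+1/R]$ equals its convolution with $R^{-1}e^{ix}\varphi(x/R)$. Evaluating this at $0$ for $f=U_L1$ gives the first inequality. Translation by $y$ has norm at most $(1+|y|/R)^3$ on $\mathbb H$. So the same identity shows that $D=\frac d{dx}-i$ satisfies $\|Df\|\le C_0R^{-1}\|f\|$ for such $f$, with $C_0$ absolute. Taylor's formula for the entire function $e^{-ix}\psi(x)$ gives
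\[
U_{L+H}\,g=\sum_{k\ge0}\frac1{k!}D^kU_L(e^{iH}H^kg).
\]
The terms with $k\ge1$ have total norm at most $C_2R^{-1}a(L)\|g\|$.

The functions $\psi(y+\cdot)$ and $\psi'(y+\cdot)$ have norm $O((1+|y|)^{-3})$ in $\mathbb H$. The first of these bounds gives the estimate of $a(L)$. The second, with the mean value theorem, gives the required estimate of $U_{\kappa L+H}-U_{L+H}$.
\end{proof}

Fix $0<\zeta<1/2$. For $n\ge1/\zeta$, let $\mathcal T_n$ be the set of $\bt\in\mathcal T$ for which the sum in \eqref{fr2} is at most $(Nr_-)^{\zeta n/100}-2$, for every $L$, whenever all words of $\mathcal V$ have length $n$. By \eqref{fr2}, the sets $\mathcal T_n$ cover $\mathcal T$. Fix $n$, and call the words of length $n$ \emph{blocks}.

Let $L$ be a functional with large frequency $\Lambda$ and $a(L)>0$. We have $U_Lg=N^{-n}\sum_vU_{L_v}g_v$, the sum being over blocks. Hence
\[
a(L)\le\bar a(L):=N^{-n}\sum_va(L_v).
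\]
Define a probability measure $Q$ on $\Sigma$ by choosing blocks successively: after $u$, choose $v$ with probability $N^{-n}a(L_{uv})/\bar a(L_u)$. Let $Q_u$ be the law of the continuation after $u$. Only words of positive probability are considered. With $\rho_u=a(L_u)/\bar a(L_u)\le1$ we have
\begin{equation}\label{Q}
Q[w]=N^{-|w|}\frac{a(L_w)}{a(L)}\prod_u\rho_u ,
\end{equation}
where $u$ runs over the proper prefixes of $w$ made of whole blocks.

Stop after the first block for which $\Lambda_w\le\Lambda^\zeta$. A \emph{stopping word} $w$ has at most
\[
T=\Big\lceil\frac{\log\Lambda}{n\log(1/r_+)}\Big\rceil
\]
blocks. Its proper prefixes made of whole blocks are its \emph{nodes}, and the \emph{level} of a node is its number of blocks. Let $\Omega$ be the set of stopping words with $\min_{[w]}|L|\le\Lambda^{\zeta/2}$. For large $\Lambda$, every prefix $u$ of a word of $\Omega$ satisfies $|L|\le2\Lambda_u$ on $[u]$.

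Given $c,\eta>0$ and a unit vector $\be\in\R^{2N_0}$, call a node $u$ \emph{good} if it has the following three properties, and \emph{bad} otherwise.
\begin{enumerate}[(G1)]
\item $\big|\,\|U_{L_u}g\|/a(L_u)-|\int g\,dQ_u|\,\big|\le\eta\|g\|$ for every Lipschitz $g$.
\item $\int(1+|L_u|)^{-2}d\mu\le\Lambda^{\zeta/2}a(L_u)$.
\item Each of the events $|\Delta Y\Pi_\bt|\ge c$ and $|\Delta\pi_{\theta_u}\Pi_\be|\ge c$ has $Q_u\times Q_u$-probability at least $1/4$.
\end{enumerate}

\begin{lemma}\label{typical}
There is $c=c(\zeta,n)\in(0,1)$, and for every $\eta>0$ there is $\delta=\delta(\zeta,n,\eta)\in(0,\zeta/10)$, with the following property. Given $R$, $\psi$ and $\bt\in\mathcal T_n$, there is $\Lambda_0(\bt)$ such that, whenever
\begin{equation}\label{large}
\Lambda\ge\Lambda_0(\bt)\quad\text{and}\quad a(L)\ge\Lambda^{-\gamma(\bt)-\delta},
\end{equation}
every stopping word satisfies $Q[w]\le\Lambda^{1+2\delta}N^{-|w|}$. Moreover, for at least half of the unit vectors $\be$, in the sense of surface measure, the words of $\Omega$ with at most $\zeta T$ bad nodes have total probability at least $1/3$.
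\end{lemma}

\begin{proof}
All asymptotics are for $\Lambda\to\infty$, uniformly in $L$. Put $W(u)=N^{-|u|}r_u(\theta)^{-\gamma}$. By \eqref{fr1}, Lemma \ref{packet} and \eqref{Q}, stopping words satisfy
\begin{equation}\label{QW}
Q[w]\le\Lambda^{2\delta}W(w)\prod_u\rho_u .
\end{equation}
This gives the first claim, since $r_w(\theta)\ge1/\Lambda$ and $\gamma\le1$. By \eqref{fr2}, the sum of $W$ over $\Omega$, or over any prefix-free set of prefixes of its words, is at most $\Lambda^\delta$. By \eqref{Q} and Lemma \ref{packet}, the stopping words outside $\Omega$ have total probability at most
\[
Ca(L)^{-1}\Lambda^{-\zeta/2}\int(1+|L|)^{-2}d\mu\le\Lambda^{2\delta-\zeta/2}=o(1).
\]
We now bound the expected number of nodes of a $Q$-random stopping word at which each condition fails.

\emph{Condition} (G1). Take a small $\eta_0>0$, and $K$ with $r_+^{nK}\le\eta_0$. Let $\eps_u$ be the conditional expectation, given $u$, of the sum of $1-\rho$ over $u$ and its next $K-1$ extensions by blocks. Put $\widetilde U_u=U_{L_u}/a(L_u)$ and $V_u=\widetilde U_u1$. Iterate $K$ times the identity
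\[
\rho_u\widetilde U_ug=\sum_{|v|=n}Q_u[v]\,\widetilde U_{uv}g_v ,
\]
and then replace each $g_v$ by a constant. If $\eps_u\le\eta_0$, we get
\begin{equation}\label{rank}
\Big\|\widetilde U_ug-\sum_{|v|=nK}Q_u[v]\,g(v\omega_*)V_{uv}\Big\|\le3\eta_0\|g\| .
\end{equation}
In particular $\|\widetilde U_ug\|\le\sup|g|+3\eta_0\|g\|$. Choose $g$ with $\|g\|=1$ and $\|\widetilde U_ug\|\ge1-\eta_0$. Then $\Lip g\le4\eta_0$, so $\|V_u\|\ge1-9\eta_0$. The vectors $V_{uv}$ lie in the unit ball of a Hilbert space, and by \eqref{rank} their mean $\bar V$ has norm at least $1-12\eta_0$. Hence
\[
\sum_vQ_u[v]\,\|V_{uv}-\bar V\|^2\le24\eta_0 .
\]
Substituting $\bar V$ for $V_{uv}$ in \eqref{rank} gives (G1), if $\eta_0$ is small in terms of $\eta$.

By \eqref{QW}, the words of $\Omega$ with $\prod\rho_u\le\Lambda^{-4\delta}$ have probability at most $\Lambda^{-\delta}$. So the expected sum of $1-\rho_u$ over the nodes is at most $4\delta\log\Lambda+o(T)$. The expected sum of $\eps_u$ is at most $K$ times this, plus $K^2$. For small $\delta$, the expected number of nodes failing (G1) is therefore at most $\zeta T/25$.

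\emph{Condition} (G2). If it fails at $u$, then \eqref{fr1} and \eqref{Q} give $Q[u]\le\Lambda^{2\delta-\zeta/2}W(u)$. Sum over the first such nodes of the words of $\Omega$. It follows that with probability $1-o(1)$ no node fails (G2).

\emph{Condition} (G3). Call a block $v$ \emph{forced} after $u$ if $Q_u[v]\ge1/2$, and call $u$ \emph{narrow} if it has a forced block. Let $k(w)$ be the number of forced blocks in $w$. A node has at most two forced blocks, and each of them multiplies $W$ by at most $(Nr_-)^{-n}$. Using the definition of $\mathcal T_n$ at every node, we obtain
\[
\sum_{w\in\Omega}W(w)(Nr_-)^{nk(w)}\le(Nr_-)^{\zeta nT/100}.
\]
By \eqref{QW}, if $\delta$ is small, then $k(w)\le\zeta T/50$ with probability $1-o(1)$. After a narrow node the next block is forced with probability at least $1/2$. So the expected number of narrow nodes is at most $(\zeta/25+o(1))T$.

If $u$ is not narrow, two independent continuations have different first blocks with probability at least $1/2$. By the maximal inequality, with probability $1-o(1)$ the conditional probability of $\Omega$ is at least $7/8$ at every node. Consider a node with both properties. With probability at least $1/4$, the two continuations have different first blocks and both satisfy $|L_u|\le2\Lambda^\zeta$. Then $|\Delta\pi_{\theta_u}\Pi_\bt|\le4\Lambda^\zeta/\Lambda_u$, which is at most $c_n/2$ except at the last $O(1)$ nodes. By \eqref{trans}, the first part of (G3) holds there if $c\le c_n/2$.

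For a pair with different first blocks, \eqref{trans} shows that a random $\be$ satisfies $|\Delta\pi_{\theta_u}\Pi_\be|<c$ with probability $O(c/c_n)$. By Markov's inequality, for small $c$ the second part of (G3) fails at a given non-narrow node for a proportion at most $\zeta/25$ of the vectors $\be$.

Altogether, the number of bad nodes has mean at most $\zeta T/4$ over $w$ and $\be$. Two applications of Markov's inequality finish the proof.
\end{proof}

Put $\tau=\log(N/m)/\log(1/r_-)>0$. Let $\mathcal B_\Lambda$ be the set of $\bt\in\mathcal T_n$ which have a functional of frequency $\Lambda$ satisfying \eqref{large}.

\begin{lemma}\label{count}
There is $C_*$, depending only on $\Gamma$ and $N_0$, with the following property. One can choose $\eta$ and $R$, depending on $\zeta$ and $n$, so that for every $\psi$ and all large $\Lambda$ the set $\mathcal B_\Lambda$ has outer measure at most $\Lambda^{-\tau+C_*\zeta}$, and is empty if $\tau>1+C_*\zeta$.
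\end{lemma}

\begin{proof}
Suppose that $\mathcal B_\Lambda\neq\emptyset$. Take a maximal $2/\Lambda$-separated subset $\mathcal B$, and fix a functional satisfying \eqref{large} for each of its points. Some $\be$ satisfies the conclusion of Lemma \ref{typical} for at least half of these points. Among them there is a nonempty set $\mathcal B'$ whose projection to $\be^\perp$ has diameter at most $\Lambda^{-1-\zeta}$, and for which $\#\mathcal B\le C\Lambda^{(1+\zeta)(2N_0-1)}\#\mathcal B'$. Both claims follow once we prove
\begin{equation}\label{goal}
\#\mathcal B'\le\Lambda^{1-\tau+O(\zeta)} .
\end{equation}
Implied constants in exponents depend only on $\Gamma$ and $N_0$. Other constants may depend on $\zeta$ and $n$.

A \emph{path} is a pair $(\bt,w)$, where $\bt\in\mathcal B'$ and $w$ is a word of the corresponding set $\Omega$ with at most $\zeta T$ bad nodes. Two paths are in the same \emph{class} if they have the same number $J$ of blocks, the same levels of bad nodes, the same sign $\pm$ in $L_w$, and the same integer parts of the four numbers
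\[
\Lambda_w,\qquad L_w(\omega_*),\qquad\Lambda^\zeta\theta_w,\qquad\Lambda^\zeta\langle\bt,\be\rangle .
\]
Since $n\ge1/\zeta$, we have $2^T\le\Lambda^{O(\zeta)}$, so there are at most $\Lambda^{O(\zeta)}$ classes. Within a class, call $k$ good if $k<J$ and the nodes of level $k$ are good.

Let $(\bt,w)$ and $(\bt',w')$ be in one class, and let $u,u'$ be their prefixes with $k$ blocks. Primes refer to the second path. Put
\[
\sigma_k=\Lambda'_{u'}(\theta'_{u'}-\theta_u),\qquad\xi_k=\Lambda'_{u'}\langle\bt'-\bt,\be\rangle,\qquad D_k=\max(|\sigma_k|,|\xi_k|).
\]
If the $(k+1)$st blocks agree, then by \eqref{mob}
\begin{equation}\label{rates}
q_-^n|\sigma_k|\le|\sigma_{k+1}|\le q_+^n|\sigma_k|,\qquad r_-^n|\xi_k|\le|\xi_{k+1}|\le r_+^n|\xi_k| .
\end{equation}
In Steps 1 and 2 we assume that $w=uv$ and $w'=u'v$ for a common word $v$. The maps $\phi_i$, $i\in\Gamma$, are contractions by \eqref{mob}, so $\log r_v$ is Lipschitz on $I$, uniformly in $v$. All frequencies involved are at least $r_-^n\Lambda^\zeta$. Therefore
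\begin{equation}\label{kappa}
\kappa:=\frac{\Lambda'_{u'}}{\Lambda_u}=\frac{\Lambda'_{w'}}{\Lambda_w}\cdot\frac{r_v(\theta_u)}{r_v(\theta'_{u'})}=1+O(\Lambda^{-\zeta})\qquad\text{if }D_k\le q_-^{-n}.
\end{equation}

\emph{Step 1. If $k$ is good and $D_k\le1$, then}
\begin{equation}\label{compare}
c|\sigma_k|\le|\xi_k|+23\sqrt\eta,\qquad c|\xi_k|\le|\sigma_k|+23\sqrt\eta .
\end{equation}
Put $H=L'_{u'}-\kappa L_u$. By \eqref{kappa} and the definition of a class,
\[
H(v\omega_*)=L'_{w'}(\omega_*)-\kappa L_w(\omega_*)=O(1).
\]
The functionals $L_u$ and $L'_{u'}$ have the same sign. So, up to sign, $H$ differs from
\[
H_0=\sigma_kY\Pi_\bt+\xi_k\pi_{\theta_u}\Pi_\be
\]
by a function with Lipschitz constant $O(\Lambda^{-\zeta})$. Thus $\|e^{\pm iH}\|\le4$ and $\|H\|\le C_1$, with $C_1$ independent of $\eta$ and $R$. Given $\eta$, choose $R\ge2C_2/\eta$. For large $\Lambda$, Lemma \ref{packet} and (G2) give
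\[
\|U_{L'_{u'}}g-U_{L_u}(e^{iH}g)\|\le\eta\,a(L_u)\|g\| .
\]
Apply this to $g=1$ and $g=e^{-iH}$, and use (G1) at both nodes:
\[
(1-\eta)a(L'_{u'})\le\Big(\Big|\int e^{iH}dQ_u\Big|+5\eta\Big)a(L_u),\qquad(1-5\eta)a(L_u)\le(1+4\eta)a(L'_{u'}).
\]
Hence $|\int e^{iH}dQ_u|\ge1-15\eta$, and for large $\Lambda$
\[
\iint(1-\cos\Delta H_0)\,dQ_u\,dQ_u\le31\eta .
\]
We have $|\Delta H_0|\le2$, and $1-\cos x\ge x^2/4$ on $[-2,2]$. By (G3), each of the inequalities $|\Delta H_0|\ge c|\sigma_k|-|\xi_k|$ and $|\Delta H_0|\ge c|\xi_k|-|\sigma_k|$ holds with probability at least $1/4$. This proves \eqref{compare}.

\emph{Step 2.} Fix $p\ge1$ with $(q_+/r_-)^{np}\le c^2/2$. Suppose that $k$ and $k+p$ are good and $D_k\le1$. Then \eqref{compare} holds at both levels, and \eqref{rates} yields
\[
c|\xi_k|\le\frac{c^2}2|\sigma_k|+23r_-^{-np}\sqrt\eta\le\frac c2|\xi_k|+O(\sqrt\eta).
\]
So $D_k=O(\sqrt\eta)$. We fix $\eta$ so small that this implies $D_k\le q_-^n$.

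\emph{Step 3.} Call a subset of a class \emph{$k$-tight} if its words agree after the $k$th block and $D_k\le1$ for every ordered pair of its paths. The class itself is $J$-tight. A $0$-tight set has at most one element, because $\mathcal B'$ is $2/\Lambda$-separated.

Consider a $k$-tight set with $k\ge1$. Its directions at level $k$ lie in an interval of length $O(\Lambda^{-\zeta})$. If $v$ is the $k$th block of one of its words, then $\phi_v(I)$ meets this interval and is longer than it, so it contains one of its endpoints. A point lies in $\phi_v(I)$ for at most $m^n$ blocks $v$. Splitting the set according to the $k$th block therefore gives at most $2m^n$ parts.

If $k$ and $k+p$ are good, each part is $(k-1)$-tight, by Step 2 and \eqref{rates}. Otherwise we still have $D_{k-1}\le q_-^{-n}$ in each part, and by \eqref{kappa} its frequencies at level $k-1$ agree up to a factor $2$. Subdividing the ranges of the direction and of $\langle\bt,\be\rangle$ splits the part into at most $9q_-^{-2n}$ sets which are $(k-1)$-tight. This second case occurs for at most $2\zeta T+p+1$ values of $k$. So a class has at most
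\[
(2m^n)^J(9q_-^{-2n})^{2\zeta T+p+1}\le\Lambda^{O(\zeta)}m^{nJ}
\]
paths.

By the stopping rule, $r_-^{nJ}\le\Lambda^{\zeta-1}$, that is, $(m/N)^{nJ}\le\Lambda^{-\tau(1-\zeta)}$. Now sum the probabilities $Q[w]$ over all paths. Lemma \ref{typical} gives
\[
\tfrac13\#\mathcal B'\le\Lambda^{O(\zeta)}\Lambda^{1+2\delta}\Lambda^{-\tau(1-\zeta)},
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Choose $\zeta$ with $C_*\zeta<\tau$. If $m<Nr_-$, then $\tau>1$, and we also require $C_*\zeta<\tau-1$. Fix $n$, and take $\eta,R,\delta$ from the lemmas. With $\varphi$ as in the proof of Lemma \ref{packet}, put $\varphi_j(x)=2^j\varphi(2^jx)$. By a partition of unity in frequency, $\varphi_1-\varphi_0$ is a finite sum of functions $\psi_l(b_lx)$, where $b_l\ne0$ and $\psi_l$ has spectrum in $[1-1/R,1+1/R]$.

Apply Lemma \ref{count} to each $\psi_l$ with $\Lambda=|b_l|2^j$, and use the Borel--Cantelli lemma and Lemma \ref{packet}. For almost every $\bt\in\mathcal T_n$, and for every one if $\tau>1$, the measures $\mu_\theta=(\pi_\theta\Pi_\bt)_*\mu$ satisfy
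\[
\|\mu_\theta*(\varphi_{j+1}-\varphi_j)\|_\infty\le C\,2^{j(1-\gamma-\delta)}\qquad(j\ge0,\ \theta\in I).
\]
Suppose that $\gamma<1$, and decrease $\delta$ so that $\gamma+\delta<1$. Summing gives $\|\mu_\theta*\varphi_j\|_\infty\le C2^{j(1-\gamma-\delta)}$. Convolve with the corresponding dilate of a nonnegative Schwartz function which is at least $1$ on $[-1,1]$ and has spectrum in $[-1,1]$. We get $\mu_\theta([x-2^{-j},x+2^{-j}])\le C2^{-j(\gamma+\delta)}$ for all $x$ and $\theta$, contrary to the definition of $\gamma$.

So $\gamma=1$. The displayed pieces are then $O(2^{-j\delta})$, and their derivatives are $O(2^{j(1-\delta)})$ by Bernstein's inequality. Summing them gives bounded H\"older-$\delta$ densities, uniformly in $\theta$.
\end{proof}

\section{Lower estimate for generic functions}\label{lower}

\begin{theorem}\label{low}
For almost every $\bt\in\mathcal S$, and for every $\bt\in\mathcal S$ under (C), we have $D_*(\alpha,F_\bt)\ge\Theta(\alpha)$ for all $0<\alpha\le1$.
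\end{theorem}

The wire is provided by the next lemma. Its construction keeps choosing subcylinders whose projections cover a given point with room to spare. This idea is familiar from blenders \cite{BD} and recurrent compact sets \cite{MY}.

\begin{lemma}\label{wire}
Suppose that a regular subsystem satisfies \eqref{expo}, and that the conclusion of Theorem \ref{dens} holds for $\bt\in\mathcal S$. Then there are $x_0\in\R$, positive sequences $\ell_j\downarrow0$ and $\eps_j\to0$, a random compact set $K\subset F_\bt$, and a random map $z:[x_0,x_0+\ell_0)\to K$ with the following properties.
\begin{enumerate}[(a)]
\item The map $z$ is right continuous and has left limits, also at the right endpoint, and $\pi_0(z(x))=x$.
\item The sum of $|z(x)-z(x-)|^\alpha$ over $x_0<x<x_0+\ell_j$ is at most $\eps_j\ell_j$.
\item $\mathbb P(K\cap U\ne\emptyset)\le C|U|^d$ for every closed set $U$.
\end{enumerate}
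\end{lemma}

\begin{proof}
Put $E_w=\Pi_\bt[w]$ and $r_w=r_w(0)$. With the normalization of Section \ref{proj}, $|\pi_0E_w|\le r_w$. Write the continuous density of $(\pi_0\Pi_\bt)_*(\mu|_{[w]})$ as
\[
g_w=N^{-|w|}r_w^{-1}G_w .
\]
By self-affinity and Theorem \ref{dens}, the function $G_w$ vanishes outside $\pi_0E_w$, is at most $M$, and satisfies $|G_w(x)-G_w(x')|\le M(|x-x'|/r_w)^\delta$.

Let $\rho<r_-$ be the reciprocal of a large integer. Let $\mathcal W_k$ be the set of minimal words with $r_w\le\rho^k$; these also satisfy $r_w>r_-\rho^k$. Choose $x_0$ with $\eta_0:=G_\emptyset(x_0)>0$, and put $\eta_k=\eta_0(r_-/(8M))^k$. There are $\ell_0>0$ and a positive integer $B$, both independent of $\rho$, such that $\ell_k=\ell_0(\rho/B)^k$ satisfies
\begin{equation}\label{room}
M\Big(\frac{\ell_k}{r_-\rho^k}\Big)^\delta\le\frac{\eta_k}2\qquad(k\ge0).
\end{equation}
Partition $[x_0,x_0+\ell_0)$ into intervals $J=[x_J,x_J+\ell_k)$, called the intervals of stage $k$. These partitions are nested.

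We assign to each interval $J$ of stage $k$ a random word $w(J)\in\mathcal W_k$ with $G_{w(J)}(x_J)\ge\eta_k$, starting with the empty word. Suppose that $w=w(J)$ has been chosen, and let $J'\subset J$ be of stage $k+1$. Put $x=x_{J'}$. By \eqref{room}, $G_w(x)\ge G_w(x_J)/2\ge\eta_k/2$. The density $g_w$ is the sum of $g_{w'}$ over the extensions $w'\in\mathcal W_{k+1}$ of $w$. Those with $g_{w'}(x)>0$ project into $[x-\rho^{k+1},x+\rho^{k+1}]$, so their total $\mu$-measure is at most $2\rho^{k+1}MN^{-|w|}/r_w$. Hence the extensions with $G_{w'}(x)<\eta_{k+1}$ contribute at most
\[
\frac{2M}{r_-}\eta_{k+1}\frac{N^{-|w|}}{r_w}=\frac{\eta_k}4\frac{N^{-|w|}}{r_w}\le\frac{g_w(x)}2
\]
to $g_w(x)$. Choose $w(J')$ among the remaining extensions, with probability proportional to $g_{w'}(x)$. This probability is at most $4g_{w'}(x_{J'})/g_w(x_J)$. These bounds telescope, so at stage $k$
\begin{equation}\label{tele}
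\mathbb P(w(J)=w)\le4^kg_w(x_J)/\eta_0 .
\end{equation}

Let $K=\bigcap_k\bigcup_JE_{w(J)}$, where $J$ runs over the intervals of stage $k$. Let $z(x)$ be the single point of $\bigcap_{J\ni x}E_{w(J)}$. By \eqref{room}, $J\subset\pi_0E_{w(J)}$. This gives (a), and $z$ can jump only at endpoints of the intervals.

Suppose that $x$ is an endpoint of stage $k+1$ in the interior of an interval $J$ of stage $k$, and let $w=w(J)$. The points $z(x)$ and $z(x-)$ lie in $E_w$ and have the same projection $\pi_0$. By \eqref{mob} their distance is at most $Cq_+^{|w|}$. Write $q_+^\alpha=r_-^{1+\eps}$, where $\eps>0$ by \eqref{expo}. Since $r_-^{|w|}\le\rho^k$, the sum in (b) is at most
\[
C\sum_{k\ge j}\frac{\ell_j}{\ell_{k+1}}\rho^{k(1+\eps)}\le C_\rho\,\ell_j\sum_{k\ge j}(B\rho^\eps)^k .
\]
This proves (b) if $\rho$ is small.

For $w\in\mathcal W_k$, at most $CB^k$ intervals of stage $k$ have $g_w(x_J)>0$. The sets $E_w$, $w\in\mathcal W_k$, are disjoint, so \eqref{tele} gives
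\[
\mathbb P(K\cap E_w\ne\emptyset)\le C(4B)^k(Nr_-)^{-|w|}\le Cq_-^{d|w|}.
\]
The last inequality holds for small $\rho$, by \eqref{expo} and $k\le|w|\log r_-/\log\rho$. By \eqref{gap}, $E_w$ is at distance at least $cq_-^{|w|}$ from the rest of $E_\emptyset$. Let $U$ contain a point of $E_\emptyset$, and let $0<|U|<c$. Among the words of $\bigcup_k\mathcal W_k$ whose cylinders contain this point, take the longest $w$ with $cq_-^{|w|}>|U|$. Then $U\cap E_\emptyset\subset E_w$ and $q_-^{|w|}\le C_\rho|U|$. This proves (c) for such $U$, and the remaining cases follow at once.
\end{proof}

The way in which we discard the jumps below follows the treatment of the gaps of a fat Cantor set in \cite[Theorem 6.1]{BMV2}.

\begin{proof}[Proof of Theorem \ref{low}]
For each rational pair $(\alpha',d)$ with $0<d<\Theta(\alpha')$, choose a subsystem by \eqref{smb} and Lemma \ref{sub}. Discard the countably many null sets given by Theorem \ref{dens}. Under (C) nothing is discarded, since $m=1<Nr_-$. Given any $\alpha$ and a rational $d$ with $0<d<\Theta(\alpha)$, there is a rational $\alpha'<\alpha$ with $d<\Theta(\alpha')$. Its subsystem satisfies \eqref{expo} for $\alpha$, so Lemma \ref{wire} applies.

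Let $f_0$ have H\"older-$\alpha$ constant less than $1$. For small $\eps>0$, both functions $f_\pm=f_0\pm\eps\pi_0$ are in $C_1^\alpha(F)$. Choose $j$ with $\eps_j\le\eps/4$, and put $z_1=z(x_0)$ and $z_2=z((x_0+\ell_j)-)$. The increments of $f_+$ and $f_-$ from $z_1$ to $z_2$ differ by $2\eps\ell_j$. So for one fixed choice $f_1\in\{f_+,f_-\}$, the event $|f_1(z_2)-f_1(z_1)|\ge\eps\ell_j$ has probability at least $1/2$.

Let $f\in C_1^\alpha(F)$ satisfy $\|f-f_1\|_\infty<\eps\ell_j/4$. A value between $f(z_1)$ and $f(z_2)$ either belongs to $f(K)$, or lies between $f(z(x-))$ and $f(z(x))$ for some $x_0<x<x_0+\ell_j$. By (b), $\lambda(f(K))\ge\eps\ell_j/4$ on the above event. Applying (c) to covers of the level sets, we obtain
\[
0<\mathbb E\,\lambda(f(K))=\int\mathbb P\big(K\cap f^{-1}(y)\ne\emptyset\big)\,dy\le C\,\mathcal I_d(f).
\]
Thus $\mathcal I_d>0$ on a dense open set, and Lemma \ref{baire} gives $D_*(\alpha,F)\ge d$.
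\end{proof}

\section{Upper estimate for strongly separated self-affine sets}\label{upper}

\begin{theorem}\label{up}
For every $\bt\in\mathcal S$ and $0<\alpha\le1$ we have $D_*(\alpha,F_\bt)\le\Theta(\alpha)$.
\end{theorem}

In \cite[Lemma 5.3]{BMV2} a function is made constant on all pieces of a separated structure. We do this only on the cylinders for which
\[
\Phi(w)=\frac{s_1(w)}{s_2(w)^\alpha}=\frac{\|A_w\|^{1+\alpha}}{|\det A_w|^\alpha}
\]
is small. Words are again over $\{1,\dots,N_0\}$. The next lemma controls the other cylinders.

\begin{lemma}\label{series}
If $\Phi$ is unbounded, $d>\Theta(\alpha)$ and $K\ge1$, then
\[
\sum_{|w|=n,\ \Phi(w)\ge1/K}s_1(w)s_2(w)^d\to0\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
We use the quasi-multiplicativity of the norm (see \cite{Fe}): for any $w,w'$ there is a word $k$ of length at most one with $\|A_{wkw'}\|\ge c\|A_w\|\|A_{w'}\|$. Under (C) this follows from \eqref{cone}. Under (SI) it follows by compactness. Indeed, if $PP'=0$ for nonzero matrices $P,P'$, then some $A_i$ moves the line $\operatorname{im}P'=\ker P$, so that $PA_iP'\ne0$.

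Consequently $\Phi(wkw')\ge c'\Phi(w)\Phi(w')$. Fix $u$ with $c'\Phi(u)\ge2$, and let $\Theta(\alpha)<d'<d$ and $0<\eps<1$. To each word $w$ in the sum append $\lceil\eps n\rceil$ suitable words of the form $ku$. This gives distinct words $w^*$ with $\Phi(w^*)\ge2^{\eps n}/K$ and $s_2(w^*)\ge e^{-Cn}$. So there is $0<\beta<\alpha$ such that $s_2(w^*)^\beta\le s_1(w^*)$ for all large $n$. By Lemma \ref{sub}, $Z_l(\beta,d')<1$ for all large $l$. The words $w^*$ have $O(n)$ different lengths, and $s_j(w)\le Ce^{C\eps n}s_j(w^*)$, with $C$ independent of $\eps$. The sum in the lemma is therefore at most $Cne^{C\eps n}2^{-n(d-d')}$, which tends to zero if $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{up}]
Let $d>\Theta(\alpha)$, and let $g$ be a Lipschitz function with H\"older-$\alpha$ constant $c_0<1$. By Lemma \ref{baire}, it suffices to approximate $g$ by functions $f\in C_1^\alpha(F)$ with arbitrarily small $\mathcal I_d(f)$. To \emph{flatten} $g$ on $F_w$ means to replace it there by one of the values that it takes on $F_w$. By \eqref{gap}, this changes its value at $x\in F_w$ by at most
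\begin{equation}\label{flat}
Cs_1(w)\le C'\Phi(w)|x-y|^\alpha\qquad(y\in F\setminus F_w).
\end{equation}

Suppose first that $\Phi$ is unbounded. Obtain $f$ by flattening $g$ on $F_w$ for all minimal words $w$ of length at most $n$ with $\Phi(w)<1/K$. These cylinders are disjoint and have $s_1(w)<1/K$. By \eqref{flat}, $\|f-g\|_\infty\le C/K$, and the H\"older constant of $f$ is at most $c_0+2C'/K$. Fix $K$ large.

Apart from finitely many levels, the level sets of $f$ lie in the unflattened cylinders $F_w$ with $|w|=n$. These satisfy $\Phi(w)\ge1/K$. Each of them is a union of $O(s_1(w)/s_2(w))$ sets of diameter at most $s_2(w)$, and $f=g$ maps each such set into an interval of length $O(s_2(w))$. Hence $\mathcal I_d(f)$ is at most a constant times the sum in Lemma \ref{series}, which tends to zero.

Suppose now that $\Phi$ is bounded. Let $g_n$ be obtained by flattening $g$ on all cylinders of level $n$. Then $g_n\to g$ uniformly, and by \eqref{flat} the H\"older constants of the $g_n$ have a common bound $C$. Moreover,
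\[
|g_n(x)-g_n(y)|\le\frac{1+c_0}2|x-y|^\alpha\quad\text{unless }|x-y|\in[a_n,b_n],
\]
where $a_n>0$ and $b_n\to0$. Indeed, $g_n$ is locally constant and uniformly close to $g$. Let $f$ be the average of $k$ functions $g_n$, with large $n$ and disjoint intervals $[a_n,b_n]$. Its H\"older constant is at most $(1+c_0)/2+C/k$, which is less than $1$ for large $k$. It is close to $g$ and has finite range, so $\mathcal I_d(f)=0$.
\end{proof}

\section{Phase transition}\label{phase}

Let $s$ be the affinity dimension of the matrices. If $\mathcal S\ne\emptyset$, then $s\le2$, and $\max\{0,s-1\}$ is the infimum of those $d>0$ for which $\sum_ws_1(w)s_2(w)^d<\infty$. By \cite{Fa,So}, $\dim_HF_\bt=s$ for almost every $\bt$. We call the matrices \emph{non-conformal} if $s_1(w)/s_2(w)$ is unbounded. This is automatic under (C). A strongly separated attractor is totally disconnected, so its thickness for continuous functions is $D_*(0,F)=0$.

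\begin{theorem}\label{main}
Let $A_1,\dots,A_{N_0}$ be invertible $2\times2$ matrices of norm less than $1/2$. For almost every $\bt\in\mathcal S$ if (SI) holds, and for every $\bt\in\mathcal S$ if (C) holds,
\[
D_*(\alpha,F_\bt)=\Theta(\alpha)\qquad\text{for all }0<\alpha\le1 .
\]
If the matrices are non-conformal and $s>1$, then for these $\bt$ we have $D_*(1,F_\bt)=s-1$, and there is a phase transition at
\[
\alpha_\phi=\inf\Big\{\frac{\chi_1(\nu)}{\chi_2(\nu)}:\ \nu\text{ ergodic},\ h(\nu)>\chi_1(\nu)\Big\}\in(0,1).
\]
That is, $D_*(\alpha,F_\bt)=0$ for $\alpha\le\alpha_\phi$, and $D_*(\alpha,F_\bt)>0$ for $\alpha>\alpha_\phi$.
\end{theorem}

\begin{proof}
The formula combines Theorems \ref{low} and \ref{up}. Assume that the matrices are non-conformal and $s>1$. By \eqref{smb}, $\Theta(1)\le s-1$. For $\alpha=K=1$ the sum in Lemma \ref{series} runs over all words of length $n$, which gives the reverse inequality. By definition, $\Theta(\alpha)>0$ exactly when $\alpha>\alpha_\phi$. Since $\Theta(1)>0$, we have $\alpha_\phi<1$. Finally $\alpha_\phi>0$, because $\chi_1\ge\log2$ and $\chi_2$ is bounded.
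\end{proof}

\begin{example}
For $i=1,\dots,4$ take any $x_i\in\R$ and $0<b_i\le1/27$, and put
\[
T_i(X,Y)=\Big(\frac13\Big(X+\frac{2i-5}4Y\Big)+x_i,\ b_iY+i\Big).
\]
The second coordinate gives strong separation, and the norms are less than $1/2$. Condition (C) holds because $\phi_i(\theta)=(2i-5)/4+3b_i\theta$. A measure with letter frequencies $p_i$ has $\chi_1=\log3$ and $\chi_2=-\sum p_i\log b_i$, and the Bernoulli measure has the largest entropy among these. So $D_*(\alpha,F)$ is the positive part of
\[
\sup\Big\{\frac{-\sum p_i\log p_i-\log3}{-\sum p_i\log b_i}:\ \log3<-\alpha\sum p_i\log b_i\Big\},
\]
taken over probability vectors. If all $b_i=1/27$, the thickness is $0$ for $\alpha\le1/3$ and $\log(4/3)/\log27$ for $\alpha>1/3$. If $b_1<b_2=b_3=b_4$, the numerator is negative near the unique vector maximizing $\chi_2$, and the thickness is continuous in $\alpha$. Thus the transition may occur with or without a jump.
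\end{example}

\begin{example}
Strong separation alone does not imply \eqref{formula}. Let $F$ be the product of two strongly separated self-similar subsets of the line, generated by $3$ maps of ratio $1/4$ and by $15$ maps of ratio $1/16$. It is the attractor of $45$ affine maps, for which $\Theta(\alpha)=\log(45/4)/\log16>0$ when $\alpha>1/2$. But $F$ is also a strongly separated self-similar set with ratio $1/16$. So $D_*(\alpha,F)=0$ for all $\alpha<1$, by \cite[Corollary 5.5]{BMV2}.
\end{example}

\section{Conclusions}

For typical strongly separated, strongly irreducible self-affine sets in the plane, the whole function $\alpha\mapsto D_*(\alpha,F)$ is determined by the linear parts. Only the cylinders whose length exceeds the $\alpha$th power of their width contribute to it. They carry a random wire, and the probability that the wire visits a small ball matches the size of the level sets. In the non-conformal case with dimension greater than one, this produces a phase transition at an exponent that can be read off from entropy and Lyapunov exponents.

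The proof does not cover overlapping systems, higher dimensions, or matrices satisfying neither (SI) nor (C). We also do not know whether the exceptional set of translations under (SI) can be nonempty.

\end{document}
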